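\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Leray}{\mathbb P}
\newcommand{\Rop}{\mathcal R_{2\alpha}}
\newcommand{\Duh}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of global regularity for temperature patches in the subcritical Boussinesq--Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Khor and Xu that the planar Boussinesq system with viscosity $(-\Delta)^\alpha$, $\frac12<\alpha<1$, and no thermal diffusion has a unique global solution for bounded, integrable temperatures, and that temperature patches keep their H\"older regularity. The proof consists of one contraction argument and one a priori estimate, and uses no Littlewood--Paley theory. We also show that the range of time integrability in the original statement is too large for some parameters, and determine exactly which part of it holds.
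\end{abstract}

\section{Introduction}

We are concerned with the Cauchy problem
\begin{equation}\label{system}
\left\{\begin{aligned}
u_t+u\cdot\nabla u+\Lambda^{2\alpha}u+\nabla\pi&=\theta e_2,\qquad (t,x)\in\R_+\times\R^2,\\
\theta_t+u\cdot\nabla\theta&=0,\\
\nabla\cdot u&=0,\\
(u,\theta)|_{t=0}&=(u_0,\theta_0),
\end{aligned}\right.
\end{equation}
in the subcritical range $\alpha\in(\frac12,1)$. The unknowns are the velocity $u$, the pressure $\pi$ and the temperature $\theta$. The operator $\Lambda^{2\alpha}=(-\Delta)^\alpha$ has symbol $|\xi|^{2\alpha}$, and $e_2=(0,1)^T$. A temperature patch is a solution whose temperature is the indicator function of a moving set.

For $\alpha=1$, global smooth solutions were constructed by Chae \cite{Chae} and by Hou and Li \cite{HL}. The boundary regularity of patches was then propagated in \cite{DZ}, \cite{GG} and \cite{CMX}; see \cite{MY} for recent work in three dimensions. Hmidi, Keraani and Rousset \cite{HKR} solved the critical case $\alpha=\frac12$, and Kukavica and Wang \cite{KW} proved persistence of Sobolev regularity for \eqref{system}. Both results require a continuous temperature. For the current state of the problem with fractional thermal diffusion, see \cite{LWXY}.

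Patches for \eqref{system} were first treated by Khor and Xu \cite{KX}. Lazar, Xue and Yang \cite{LXY} later reached the endpoint boundary regularity $C^{2\alpha}$, as well as higher regularity. Both papers work in Besov spaces, with paradifferential commutator estimates and smoothing estimates for transport-diffusion equations. Our aim is to obtain the results of \cite{KX} without these tools.

Fix $p\in(2,\infty)$. We use the usual weak formulation, with the initial data and the basic function spaces written into it.

\begin{defn}\label{def:solution}
A \emph{solution} of \eqref{system} on $[0,T]$ is a pair
\[
u\in L^\infty(0,T;W^{1,p}),\qquad \theta\in L^\infty(0,T;L^1\cap L^\infty),
\]
with $\nabla\cdot u=0$, such that
\begin{gather}
\int_0^T\!\!\int_{\R^2}\big(u\cdot\phi_t+u\otimes u:\nabla\phi-u\cdot\Lambda^{2\alpha}\phi+\theta e_2\cdot\phi\big)+\int_{\R^2}u_0\cdot\phi(0)=0,\label{weak-u}\\
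\int_0^T\!\!\int_{\R^2}\theta\,(\psi_t+u\cdot\nabla\psi)+\int_{\R^2}\theta_0\,\psi(0)=0\label{weak-theta}
\end{gather}
for all divergence-free fields $\phi$ and all scalars $\psi$ in $C_c^\infty([0,T)\times\R^2)$. It is \emph{global} if this holds for every $T<\infty$.
\end{defn}

The main result is the following.

\begin{thm}\label{thm:main}
Let $\alpha\in(\frac12,1)$ and $p\in(2,\infty)$. For every divergence-free $u_0\in W^{1,p}$ and every $\theta_0\in L^1\cap L^\infty$, the system \eqref{system} has exactly one global solution. For each $T<\infty$ and $s\in[0,2\alpha]$ there is a constant $C$ with
\begin{equation}\label{smoothing}
\|u(t)\|_{C^s}\le C\,t^{-\kappa(s)}\quad(0<t\le T),\qquad \kappa(s):=\frac{(s-1+\frac2p)_+}{2\alpha}.
\end{equation}
In particular, $u\in L^\rho(0,T;C^{2\alpha'})$ for all $\alpha'\in[0,\alpha]$ and $\rho\in[1,\infty)$ such that
\begin{equation}\label{range}
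\rho\Big(2\alpha'-1+\frac2p\Big)<2\alpha .
\end{equation}
\end{thm}

Condition \eqref{range} always allows $\rho=1$ and $\alpha'=\alpha$, which gives the result on patches.

\begin{thm}\label{thm:patch}
In Theorem \ref{thm:main}, let $\theta_0=\mathbf 1_{D_0}$, where $D_0$ is a bounded domain with boundary of class $C^{2\alpha'}$, $0\le\alpha'\le\alpha$. Then $\theta(t)=\mathbf 1_{D(t)}$, and $\partial D(t)$ is of class $C^{2\alpha'}$, uniformly on bounded time intervals.
\end{thm}

The initial velocities in \cite[Theorems 1.2 and 1.3]{KX} lie in $H^1\cap\dot W^{1,p}$, with $p=\infty$ permitted for patches. They are covered here, because $H^1\cap\dot W^{1,p}\subset W^{1,p}$ and $H^1\cap\dot W^{1,\infty}\subset W^{1,4}$.

One part of \cite[Theorem 1.2]{KX} needs a correction. (Statements and numbering refer to the arXiv version.) That theorem asserts $u\in L^\rho(0,T;C^{2\alpha'})$ for all $1\le\rho<\min(2,p/2)$ and all $0\le\alpha'<\alpha$, with no relation between the two exponents. If $\alpha\le1-\frac2p$, all these pairs satisfy \eqref{range}. If $\alpha>1-\frac2p$, some do not; an example is $\alpha=\frac34$, $p=4$, $\alpha'=\frac7{10}$, $\rho=\frac95$. For every such pair the assertion is false.

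\begin{prop}\label{prop:sharp}
Let $\alpha\in(\frac12,1)$ and $p\in(2,\infty)$. There is a divergence-free $u_0\in H^1\cap W^{1,p}$ such that the solution with data $(u_0,0)$ satisfies $u\notin L^\rho(0,T;C^{2\alpha'})$ whenever $T>0$, $\rho\in[1,2]$, $\alpha'\in[0,\alpha]$ and \eqref{range} fails.
\end{prop}

Thus Theorem \ref{thm:main} contains every true case of \cite[Theorem 1.2]{KX}. The discrepancy arises in \cite[Proposition 5.4]{KX}, where an auxiliary exponent $r$ is taken close to $2$ although the estimate being applied requires $\rho<r/2$. The patch theorem of \cite{KX} uses only $\rho=1$ and is unaffected.

The idea of the proof is to take all smoothing from the semigroup $e^{-t\Lambda^{2\alpha}}$. One derivative costs a factor $t^{-1/(2\alpha)}$, which is integrable at $t=0$ because $\alpha>\frac12$. This pays for the derivative in the nonlinearity, and also for the derivative lost in comparing two transported temperatures. A single fixed point argument then gives local existence, uniqueness and \eqref{smoothing}, directly for rough data. To continue the solution we need only an $L^p$ bound on the vorticity, and the commutator that appears in this bound is an absolutely convergent integral. The proof therefore needs no energy or $H^1$ estimate, paraproducts, generalised Bernstein inequality, Osgood lemma, blow-up criterion or approximation by smooth solutions.

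Several ingredients are borrowed. The unknown $\Gamma=\omega-\partial_1\Lambda^{-2\alpha}\theta$ is due to \cite{HKR} for $\alpha=\frac12$, with fractional versions in \cite{MX} and \cite{WX}, and we use it as in \cite[Proposition 5.1]{KX}. There the commutator bound is quoted from a stronger Besov estimate of Wu and Xue \cite[Proposition 4.2]{WX}. We prove the bound we need by applying the difference quotient argument of \cite[Lemma 3.2]{HKR} to the whole kernel instead of its dyadic pieces. Fixed points in time-weighted norms are Kato's method \cite{Kato}. Differences of temperatures are measured in norms of order $-1$ in \cite{HKR}, \cite{LLT} and \cite{KX}, among other works.

Section \ref{sec:prelim} fixes notation and lists the classical facts we use. Section \ref{sec:comm} treats the commutator, and Section \ref{sec:apriori} the a priori estimate. Section \ref{sec:unique} proves a difference estimate and deduces uniqueness. Section \ref{sec:exist} uses the same estimate to construct the solution, and proves Theorems \ref{thm:main} and \ref{thm:patch}. Section \ref{sec:sharp}, which is not needed for those theorems, proves Proposition \ref{prop:sharp}.

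\section{Preliminaries}\label{sec:prelim}

Our conventions are as follows.
\begin{itemize}
\item Function spaces are over $\R^2$, and $L^\rho_TY=L^\rho(0,T;Y)$. We write $\|\cdot\|_q$ for the $L^q$ norm and $p'=p/(p-1)$. The norm $\|\theta\|_*=\|\theta\|_1+\|\theta\|_\infty$ dominates every $\|\theta\|_q$.
\item $C^s$ is the H\"older space of bounded functions, $[\,\cdot\,]_\sigma$ is the H\"older seminorm of order $\sigma$, and $\eta_\eps$ is a standard mollifier in $x$.
\item Unless stated otherwise, $a\lesssim b$ means $a\le Cb$ with $C=C(\alpha,p)$.
\item We set
\[
\sigma=2\alpha-1,\qquad \gamma=1-\frac1{2\alpha},\qquad \kappa=\kappa(2\alpha)=\frac{\sigma+2/p}{2\alpha}.
\]
All three numbers lie in $(0,1)$.
\end{itemize}

We use four classical facts.
\begin{itemize}
\item[(F1)] $W^{1,p}$ is an algebra and embeds in $C^{1-2/p}$. H\"older norms satisfy the following inequalities, where $0\le a<b$ and $0\le\lambda\le1$ (see \cite[Appendix A]{Hor}):
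\begin{gather*}
\|f\|_{C^{2\alpha}}\lesssim\|f\|_\infty+[\nabla f]_\sigma,\qquad
\|f\|_{C^{(1-\lambda)a+\lambda b}}\le C_{a,b,\lambda}\|f\|_{C^a}^{1-\lambda}\|f\|_{C^b}^{\lambda},\\
\|fg\|_{C^{2\alpha}}\lesssim\|f\|_\infty\|g\|_{C^{2\alpha}}+\|g\|_\infty\|f\|_{C^{2\alpha}}.
\end{gather*}
\item[(F2)] The Leray projection $\Leray$ is bounded on $L^q$ for $1<q<\infty$, and $\|\nabla v\|_p\lesssim\|\nabla^\perp\cdot v\|_p$ for divergence-free $v\in W^{1,p}$. The operator $\Lambda^{-2\alpha}$ is convolution with $c_\alpha|x|^{2\alpha-2}$. See \cite[Chapters II, III and V]{Stein}.
\item[(F3)] $\Lambda^{2\alpha}$ is bounded from $W^{2,p}$ to $L^p$, and $\int|g|^{p-2}g\,\Lambda^{2\alpha}g\ge0$ for $g\in W^{2,p}$ (see \cite{CC}). The inequality follows by symmetrising in $x$ and $y$, since $\Lambda^{2\alpha}g(x)$ is a positive multiple of $\mathrm{p.v.}\int(g(x)-g(y))|x-y|^{-2-2\alpha}\dd y$.
\item[(F4)] (Friedrichs' lemma; see \cite{DL}.) If $v$ is bounded, Lipschitz and divergence-free and $g\in L^p$, then $r_\eps=v\cdot\nabla(\eta_\eps*g)-\eta_\eps*\nabla\cdot(vg)$ satisfies $\|r_\eps\|_p\lesssim\|\nabla v\|_\infty\|g\|_p$ and tends to $0$ in $L^p$. The bound is read off from
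\[
r_\eps(x)=\int\nabla\eta_\eps(z)\cdot\big(v(x)-v(x-z)\big)g(x-z)\dd z,
\]
and the convergence follows by density of $C_c^\infty$.
\end{itemize}

\subsection{The fractional heat semigroup}

Let $S(t)=e^{-t\Lambda^{2\alpha}}$. Kernel bounds of the following kind are well known; see for example \cite{MYZ}.

\begin{lem}\label{lem:kernel}
Let $m$ be smooth away from $0$ and homogeneous of degree $k\ge1$, or let $m=1$ and $k=0$. Then $m(D)S(t)$ is convolution with a kernel $G_t$ such that
\[
\|G_t\|_q\le C_{m,\alpha}\,t^{-(k+2-2/q)/(2\alpha)},\qquad 1\le q\le\infty .
\]
\end{lem}

\begin{proof}
By scaling it suffices to show that $G_1\in L^1\cap L^\infty$. The symbol $a=m\,e^{-|\xi|^{2\alpha}}$ is integrable, so $G_1$ is bounded. Near $0$ we have $\nabla a=O(1)$ and $\nabla^2a=O(|\xi|^{-1})$, and all derivatives decay rapidly at infinity. Hence $a\in W^{2,3/2}$, and $(1+|x|^2)G_1\in L^3$ by the Hausdorff--Young inequality. Since $(1+|x|^2)^{-1}\in L^{3/2}$, we get $G_1\in L^1$.
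\end{proof}

In particular, $S(t)$ is a bounded, strongly continuous semigroup on $L^p$ and on $W^{1,p}$. Moreover, if $Y$ is $W^{1,p}$, $C^{2\alpha}$ or $L^q$ with $1\le q\le\infty$, then
\begin{equation}\label{semigroup}
\|\nabla^kS(t)\Leray f\|_Y\lesssim t^{-k/(2\alpha)}\|f\|_Y,\qquad k=1,2.
\end{equation}
The operator $S(t)\Leray\nabla\cdot{}$ satisfies the same bound with $k=1$.

For divergence-free $v\in L^\infty_TW^{1,p}$ and $\theta\in L^\infty_T(L^1\cap L^\infty)$, define
\begin{equation}\label{duhamel}
\Duh(v,\theta)(t)=S(t)u_0+\int_0^tS(t-\tau)\Leray\big(\theta e_2-\nabla\cdot(v\otimes v)\big)(\tau)\dd\tau .
\end{equation}
The forcing term belongs to $L^\infty_TL^p$, so $\Duh(v,\theta)$ is a divergence-free element of $C([0,T];L^p)$.

\begin{lem}\label{lem:mild}
For $(u,\theta)$ in the spaces of Definition \ref{def:solution} with $\nabla\cdot u=0$, the identity \eqref{weak-u} is equivalent to $u=\Duh(u,\theta)$.
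\end{lem}

\begin{proof}
The field $\Duh(u,\theta)$ is a weak solution of the fractional heat equation with datum $u_0$ and forcing $\Leray(\theta e_2-\nabla\cdot(u\otimes u))$. So $u=\Duh(u,\theta)$ implies \eqref{weak-u}.

Conversely, assume \eqref{weak-u} and put $z=u-\Duh(u,\theta)$. The function $\zeta=\eta_\eps*(\nabla^\perp\cdot z)$ lies in $L^\infty_TW^{k,p}$ for all $k$. Test fields of the form $\chi(t)\nabla^\perp\eta_\eps(x-\cdot)$ show that $\zeta(t)=-\int_0^t\Lambda^{2\alpha}\zeta\dd\tau$. Then $S(t-\tau)\zeta(\tau)$ is constant in $\tau$, so $\zeta=0$. Thus $z(t)\in L^p$ is curl-free and divergence-free, hence harmonic, hence zero.
\end{proof}

Accordingly, we always take the velocity of a solution in $C([0,T];L^p)$.

\subsection{Flows}

Call a divergence-free field $v\in L^\infty_TW^{1,p}$ \emph{regular} if
\[
V:=\int_0^T\|\nabla v\|_\infty\dd t<\infty.
\]
Let $X_v(t,\tau,x)$ be the position at time $t$ of the trajectory of $v$ that passes through $x$ at time $\tau$. By the Cauchy--Lipschitz and Liouville theorems, $X_v(t,\tau,\cdot)$ is a measure-preserving homeomorphism with Lipschitz constant at most $e^V$. Hence
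\[
\theta_v(t,x):=\theta_0(X_v(0,t,x))
\]
satisfies \eqref{weak-theta} with velocity $v$, belongs to $C([0,T];L^q)$ for $1\le q<\infty$, and has $\|\theta_v(t)\|_*=\|\theta_0\|_*$. A \emph{regular solution} is a solution of the form $(u,\theta_u)$ with $u$ regular.

\section{The operator $\Rop$ and its commutator}\label{sec:comm}

\subsection{A direct estimate}

By (F2), $\Rop:=\partial_1\Lambda^{-2\alpha}$ is convolution with $K=c_\alpha\partial_1|z|^{2\alpha-2}$, and
\begin{equation}\label{K}
|K(z)|+|z||\nabla K(z)|\lesssim|z|^{2\alpha-3}=J_1(z)+J_2(z),
\end{equation}
where $J_1$ and $J_2$ are the restrictions of $|z|^{2\alpha-3}$ to $|z|<1$ and to $|z|\ge1$. Because $1<3-2\alpha<2$, we have $J_1\in L^1$ and $J_2\in L^p$. Young's inequality gives
\begin{equation}\label{R}
\|\Rop\theta\|_p\lesssim\|\theta\|_p+\|\theta\|_1 .
\end{equation}

\begin{lem}\label{lem:comm}
Let $v\in W^{1,p}$ be divergence-free and let $\theta\in L^1\cap L^\infty$. Then the distribution $[\Rop,v\cdot\nabla]\theta:=\nabla\cdot\big(\Rop(v\theta)-v\Rop\theta\big)$ satisfies
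\[
\|[\Rop,v\cdot\nabla]\theta\|_p\lesssim\|\nabla v\|_p\|\theta\|_* .
\]
\end{lem}

\begin{proof}
The smooth kernels $K_\eps=c_\alpha\partial_1(|z|^2+\eps^2)^{\alpha-1}$ satisfy \eqref{K} uniformly in $\eps$. Since $\nabla\cdot v=0$,
\begin{equation}\label{comm-formula}
\nabla\cdot\big(K_\eps*(v\theta)-v\,(K_\eps*\theta)\big)(x)=\int\nabla K_\eps(z)\cdot\big(v(x-z)-v(x)\big)\theta(x-z)\dd z .
\end{equation}
The right side is bounded in absolute value by a constant times $I_1(x)+I_2(x)$, where
\[
I_j(x)=\int J_j(z)\,Q(x,z)\,|\theta(x-z)|\dd z,\qquad Q(x,z)=\frac{|v(x-z)-v(x)|}{|z|}.
\]
For each $z\neq0$ we have $\|Q(\cdot,z)\|_p\le\|\nabla v\|_p$. By Minkowski's inequality,
\[
\|I_1\|_p\le\|\theta\|_\infty\|J_1\|_1\|\nabla v\|_p .
\]
By H\"older's inequality in $z$ and Fubini's theorem,
\[
\|I_2\|_p^p\le\|\theta\|_{p'}^p\iint J_2(z)^p\,Q(x,z)^p\dd z\dd x\le\|\theta\|_{p'}^p\|J_2\|_p^p\|\nabla v\|_p^p .
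\]
Finally, $K_\eps\to K$ in $L^1+L^p$ by dominated convergence. The left side of \eqref{comm-formula} therefore tends to $[\Rop,v\cdot\nabla]\theta$ as a distribution, and the uniform $L^p$ bound passes to the limit.
\end{proof}

\subsection{The equation for $\Gamma$}

Let $(u,\theta)$ be a solution, with vorticity $\omega=\nabla^\perp\cdot u$. In the sense of distributions,
\[
\omega_t+\nabla\cdot(u\omega)+\Lambda^{2\alpha}\omega=\partial_1\theta=\Lambda^{2\alpha}\Rop\theta,\qquad
(\Rop\theta)_t+\nabla\cdot\Rop(u\theta)=0 .
\]
The first equation is \eqref{weak-u} with $\phi=\nabla^\perp\psi$; the identity $\nabla^\perp\cdot(u\cdot\nabla u)=\nabla\cdot(u\omega)$ extends to divergence-free $W^{1,p}$ fields by mollification. The second is the temperature equation convolved with $K$, which is legitimate since $\theta$ and $u\theta$ are bounded in $L^1\cap L^\infty$. Subtracting, we find that $\Gamma=\omega-\Rop\theta\in L^\infty_TL^p$ solves
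\begin{equation}\label{Gamma}
\Gamma_t+\nabla\cdot(u\Gamma)+\Lambda^{2\alpha}\Gamma=[\Rop,u\cdot\nabla]\theta .
\end{equation}

\section{The a priori estimate}\label{sec:apriori}

\begin{prop}\label{prop:apriori}
There is a nondecreasing function $B:[0,\infty)\to(0,\infty)$, depending only on $\alpha$, $p$, $\|u_0\|_{W^{1,p}}$ and $\|\theta_0\|_*$, such that every regular solution on any interval $[0,T]$ satisfies $\|u(t)\|_{W^{1,p}}\le B(t)$ for $0\le t\le T$.
\end{prop}

\begin{proof}
Write $A=\|\theta_0\|_*$, and let $f$ be the right side of \eqref{Gamma}. The function $\Gamma_\eps=\eta_\eps*\Gamma$ lies in $C([0,T];L^p)\cap L^\infty_TW^{2,p}$ and solves
\[
\partial_t\Gamma_\eps+u\cdot\nabla\Gamma_\eps+\Lambda^{2\alpha}\Gamma_\eps=\eta_\eps*f+r_\eps .
\]
Since $u$ is regular, $r_\eps\to0$ in $L^1_TL^p$ by (F4) and dominated convergence. Multiply by $|\Gamma_\eps|^{p-2}\Gamma_\eps$ and integrate in $x$. The transport term vanishes and the dissipative term is nonnegative by (F3), so $\frac{\dd}{\dd t}\|\Gamma_\eps\|_p\le\|f\|_p+\|r_\eps\|_p$. Integrating in time and letting $\eps\to0$ gives
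\[
\|\Gamma(t)\|_p\le\|\Gamma(0)\|_p+\int_0^t\|f\|_p\dd\tau .
\]
By (F2), \eqref{R} and Lemma \ref{lem:comm}, it follows that
\[
\|\nabla u(t)\|_p\lesssim\|\nabla u_0\|_p+A+A\int_0^t\|\nabla u\|_p\dd\tau .
\]
Gronwall's inequality yields $\|\nabla u(t)\|_p\lesssim(\|\nabla u_0\|_p+A)e^{CAt}$.

Next, Lemma \ref{lem:mild} and the bound $\|u\cdot\nabla u\|_p\lesssim\|u\|_{W^{1,p}}\|\nabla u\|_p$ give
\[
\|u(t)\|_p\lesssim\|u_0\|_p+At+\int_0^t\|\nabla u\|_p\big(\|u\|_p+\|\nabla u\|_p\big)\dd\tau .
\]
As $\|\nabla u\|_p$ is already controlled, Gronwall's inequality bounds $\|u(t)\|_p$ too.
\end{proof}

\section{Uniqueness of solutions}\label{sec:unique}

In the next two statements, $v$ is a regular field on $[0,T]$ with $V=\int_0^T\|\nabla v\|_\infty\dd t$, and $w\in L^\infty_TW^{1,p}$ is any divergence-free field. The function $\vartheta\in L^\infty_T(L^1\cap L^\infty)$ is any solution of \eqref{weak-theta} with velocity $w$ and datum $\theta_0$.

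\begin{lem}\label{lem:transport}
For almost every $t\in[0,T]$ and all $\varphi\in W^{1,p'}$,
\[
\Big|\int(\vartheta-\theta_v)(t)\,\varphi\dd x\Big|\le e^V\|\vartheta\|_{L^\infty_TL^\infty}\|\nabla\varphi\|_{p'}\int_0^t\|v-w\|_p\dd\tau .
\]
\end{lem}

\begin{proof}
After a change on a null set of times, $\vartheta$ is weak-$*$ continuous in $L^\infty$, and \eqref{weak-theta} reads
\[
\int\vartheta(t)\psi(t)\dd x-\int\theta_0\,\psi(0)\dd x=\int_0^t\!\!\int\vartheta\,(\psi_\tau+w\cdot\nabla\psi)\dd x\dd\tau .
\]
By mollification this holds for every Lipschitz $\psi$ with compact support in $[0,t]\times\R^2$.

By density we may assume $\varphi\in C_c^\infty$. Take $\psi(\tau,x)=\varphi(X_v(t,\tau,x))$, which is admissible because $v$ is bounded and regular. It is constant along the trajectories of $v$, and the flow preserves measure, so
\[
\psi_\tau+v\cdot\nabla\psi=0,\qquad
\|\nabla\psi(\tau)\|_{p'}\le e^V\|\nabla\varphi\|_{p'},\qquad
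\int\theta_0\,\psi(0)=\int\theta_v(t)\,\varphi .
\]
Hence $\int(\vartheta-\theta_v)(t)\varphi=\int_0^t\!\int\vartheta\,(w-v)\cdot\nabla\psi$, and H\"older's inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:difference}
Let $L=\|v\|_{L^\infty_TL^\infty}+\|w\|_{L^\infty_TL^\infty}+Te^V\|\vartheta\|_{L^\infty_TL^\infty}$. For $t\in[0,T]$,
\[
\|\Duh(v,\theta_v)(t)-\Duh(w,\vartheta)(t)\|_p\lesssim L\int_0^t(t-\tau)^{-1/(2\alpha)}\|v-w\|_{L^\infty_\tau L^p}\dd\tau .
\]
\end{prop}

\begin{proof}
For a vector field $g\in L^{p'}$ and $r>0$, apply Lemma \ref{lem:transport} at time $\tau$ with $\varphi=e_2\cdot S(r)\Leray g$. By \eqref{semigroup}, $\|\nabla\varphi\|_{p'}\lesssim r^{-1/(2\alpha)}\|g\|_{p'}$. By duality,
\[
\big\|S(r)\Leray\big((\theta_v-\vartheta)(\tau)e_2\big)\big\|_p\lesssim L\,r^{-1/(2\alpha)}\|v-w\|_{L^\infty_\tau L^p}.
\]
The same bound holds for $S(r)\Leray\nabla\cdot(v\otimes v-w\otimes w)(\tau)$, directly from \eqref{semigroup}. Put $r=t-\tau$ and integrate in $\tau$.
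\end{proof}

\begin{thm}\label{thm:unique}
If $(u,\theta_u)$ is a regular solution on $[0,T]$, then every solution $(w,\vartheta)$ on $[0,T]$ with the same data coincides with it.
\end{thm}

\begin{proof}
Let $d(t)=\max_{0\le\tau\le t}\|(u-w)(\tau)\|_p$, so that $d(0)=0$. If $d(t_0)=0$ and $t_0<t_1\le T$, then Lemma \ref{lem:mild} and Proposition \ref{prop:difference} give
\[
d(t_1)\le CL\,(t_1-t_0)^\gamma\,d(t_1).
\]
So $d(t_1)=0$ provided $CL(t_1-t_0)^\gamma<1$. Finitely many such steps show that $w=u$ on $[0,T]$. Lemma \ref{lem:transport} then gives $\vartheta=\theta_u$.
\end{proof}

\section{Existence of solutions}\label{sec:exist}

The local solution is built in a space that already contains the H\"older estimate.

\begin{prop}\label{prop:local}
For each $N>0$ there are $\delta\in(0,1]$ and $M>0$, depending only on $\alpha$, $p$ and $N$, with the following property. If $\|u_0\|_{W^{1,p}}+\|\theta_0\|_*\le N$, then there is a regular solution on $[0,\delta]$ with
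\[
\|u\|_E:=\sup_{0<t\le\delta}\big(\|u(t)\|_{W^{1,p}}+t^\kappa\|u(t)\|_{C^{2\alpha}}\big)\le M .
\]
\end{prop}

\begin{proof}
Let $E_M$ be the set of divergence-free $v\in C([0,\delta];L^p)$ with $\|v\|_E\le M$, and give it the metric of $C([0,\delta];L^p)$. It is complete, because the norms of $W^{1,p}$ and $C^{2\alpha}$ are lower semicontinuous under $L^p$ convergence. Since $\kappa<1$ and $\delta\le1$, each $v\in E_M$ is regular, with $V\lesssim M$. We may therefore define
\[
\Phi(v)=\Duh(v,\theta_v)=S(\cdot)u_0+b-n,
\]
where $b$ and $n$ are the contributions of $\theta_ve_2$ and $\nabla\cdot(v\otimes v)$ to \eqref{duhamel}. We estimate the three terms in turn, recalling from (F1) that $\|f\|_{C^{2\alpha}}\lesssim\|f\|_{W^{1,p}}+[\nabla f]_\sigma$.

\medskip\noindent\emph{The initial velocity.}
We have $\|S(t)u_0\|_{W^{1,p}}\lesssim N$. Lemma \ref{lem:kernel} with $q=p'$ gives
\[
\|\nabla^kS(t)\nabla u_0\|_\infty\lesssim N\,t^{-(k+2/p)/(2\alpha)},\qquad k=0,1 .
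\]
Since $[g]_\sigma\le2\|g\|_\infty^{1-\sigma}\|\nabla g\|_\infty^\sigma$, we obtain $[\nabla S(t)u_0]_\sigma\lesssim Nt^{-\kappa}$. Thus $\|S(\cdot)u_0\|_E\lesssim N$.

\medskip\noindent\emph{The buoyancy term.}
By (F2) and \eqref{semigroup} with $Y=L^p$, we have $\|b(t)\|_{W^{1,p}}\lesssim N(t+t^\gamma)$. By \eqref{semigroup} with $Y=L^\infty$,
\[
|\nabla b(t,x+h)-\nabla b(t,x)|\lesssim N\int_0^\infty\min\big(r^{-1/(2\alpha)},\,|h|\,r^{-1/\alpha}\big)\dd r\lesssim N|h|^\sigma .
\]
Here we split the integral at $r=|h|^{2\alpha}$; it converges because $\frac12<\alpha<1$. Thus $\|b\|_E\lesssim N$.

\medskip\noindent\emph{The quadratic term.}
By (F1), $\|(v\otimes v)(\tau)\|_{W^{1,p}}\lesssim M^2$ and $\|(v\otimes v)(\tau)\|_{C^{2\alpha}}\lesssim M^2\tau^{-\kappa}$. So \eqref{semigroup} gives $\|n(t)\|_{W^{1,p}}\lesssim M^2t^\gamma$ and
\[
t^\kappa\|n(t)\|_{C^{2\alpha}}\lesssim M^2\,t^\kappa\int_0^t(t-\tau)^{-1/(2\alpha)}\tau^{-\kappa}\dd\tau\lesssim M^2t^\gamma .
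\]

\medskip
We combine these bounds, and apply Proposition \ref{prop:difference} with $\vartheta=\theta_w$. For some $C_0=C_0(\alpha,p)$ and all $v,w\in E_M$,
\begin{align*}
\|\Phi(v)\|_E&\le C_0\big(N+\delta^\gamma M^2\big),\\
\|\Phi(v)-\Phi(w)\|_{L^\infty_\delta L^p}&\le C_0\big(M+Ne^{C_0M}\big)\delta^\gamma\,\|v-w\|_{L^\infty_\delta L^p}.
\end{align*}
Take $M=2C_0N$ and then $\delta$ small. Then $\Phi$ is a contraction of $E_M$, and its fixed point $u$ gives a regular solution $(u,\theta_u)$ by Lemma \ref{lem:mild}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $T$, and take $\delta$ and $M$ from Proposition \ref{prop:local} with $N=B(T)+\|\theta_0\|_*$. Suppose that a regular solution exists on $[0,t_0]$, where $0\le t_0\le T$. By Proposition \ref{prop:apriori},
\[
\|u(t_0)\|_{W^{1,p}}+\|\theta(t_0)\|_*\le N .
\]
So Proposition \ref{prop:local}, applied at time $t_0$, extends it to a regular solution on $[0,t_0+\delta]$. Starting from $t_0=0$, we reach $T$ in finitely many steps. By Theorem \ref{thm:unique}, the solutions obtained for different $T$ agree, and they define the only global solution.

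By uniqueness again, for any $t_0\in[0,T]$ this solution agrees on $[t_0,t_0+\delta]$ with the local solution started at $t_0$. Choosing $t_0=(t-\delta)_+$, we find
\[
\|u(t)\|_{C^{2\alpha}}\le M\min(t,\delta)^{-\kappa},\qquad 0<t\le T .
\]
This is \eqref{smoothing} for $s=2\alpha$. For $s\le1-\frac2p$, \eqref{smoothing} follows from the $W^{1,p}$ bound. Since $\kappa(s)$ is affine on $[1-\frac2p,2\alpha]$, interpolation (F1) gives the remaining cases. Finally, \eqref{range} is the condition $\rho\,\kappa(2\alpha')<1$.
\end{proof}

The passage from the velocity to the patch is the standard one, as in \cite{KX} and \cite{LXY}.

\begin{proof}[Proof of Theorem \ref{thm:patch}]
Since $u\in L^1_TC^{2\alpha}$, the map $X(t)=X_u(t,0,\cdot)$ is a $C^1$ diffeomorphism, and $\partial_t\nabla X=\nabla u(t,X)\nabla X$. For fixed $x$ and $y$, the quantity $H(t)=|\nabla X(t,x)-\nabla X(t,y)|$ therefore satisfies
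\[
H(t)\le\int_0^t\Big(\|\nabla u\|_\infty H+e^{(1+\sigma)V}[\nabla u]_\sigma|x-y|^\sigma\Big)\dd\tau,
\]
where $V=\int_0^T\|\nabla u\|_\infty\dd\tau$. By Gronwall's inequality,
\[
[\nabla X(t)]_\sigma\le e^{(2+\sigma)V}\int_0^T[\nabla u]_\sigma\dd\tau,\qquad 0\le t\le T.
\]
Now $\theta(t)=\theta_u(t)$ is the indicator function of $D(t)=X(t,D_0)$. If $z_0\in C^{2\alpha'}$ parametrises a component of $\partial D_0$, then $z(t)=X(t)\circ z_0$ parametrises the corresponding component of $\partial D(t)$. It is bounded in $C^{2\alpha'}$ for $t\le T$, because $2\alpha'\le1+\sigma$. The parametrisation does not degenerate, since $|z(t,a)-z(t,a')|\ge e^{-V}|z_0(a)-z_0(a')|$.
\end{proof}

\section{Sharpness of the time integrability}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ on $[\frac12,\infty)$. Define
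\[
U(x)=|x|^{-2/p}x^\perp,\qquad u_0(x)=\chi(|x|)\,\big|\log|x|\big|^{-1/2}\,U(x).
\]
The field $u_0$ is divergence-free and compactly supported, and on its support $|\nabla u_0|\le C|x|^{-2/p}|\log|x||^{-1/2}$. Since $p>2$, it lies in $H^1\cap W^{1,p}$.

Put $u(t)=S(t)u_0$. The datum $u_0$ is the perpendicular gradient of a radial function, so the same is true of $u(t)$. Thus $u=h(t,|x|)x^\perp$, and $u\cdot\nabla u=-h^2x$ is a gradient. Hence $(u,0)$ solves \eqref{system}, and by Theorem \ref{thm:main} it is the only solution with these data.

Suppose that \eqref{range} fails, and let $s=2\alpha'$. Then $s>1-\frac2p$ and $\rho\,\kappa(s)\ge1$. Since $U$ is not a polynomial, there is a vector field $\varphi$ with $\widehat\varphi\in C_c^\infty(\R^2\setminus\{0\})$ and $\int U\cdot\varphi\ne0$. We can write $\varphi=S(1)\psi$, where $\psi$ is a Schwartz field whose moments all vanish. With $\ell=t^{1/(2\alpha)}$, scaling gives
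\begin{equation}\label{test}
\Big|\int u_0(\ell x)\cdot\varphi(x)\dd x\Big|=\Big|\int u(t,\ell x)\cdot\psi(x)\dd x\Big|\le C\,\ell^s\|u(t)\|_{C^s}.
\end{equation}
For the inequality we subtracted the Taylor polynomial of $u(t)$ at the origin.

On the other hand, $\ell^{2/p-1}|\log\ell|^{1/2}u_0(\ell x)\to U(x)$ pointwise as $\ell\to0$. Where $0<\ell|x|\le\frac12$, we have
\[
\frac{|\log\ell|}{|\log(\ell|x|)|}\le1+\frac{\big|\log|x|\big|}{\log2}.
\]
By dominated convergence, the left side of \eqref{test} is therefore at least $c\,\ell^{1-2/p}|\log\ell|^{-1/2}$ for small $\ell$, with $c>0$. It follows that, for some $c'>0$ and all small $t$,
\[
\|u(t)\|_{C^s}\ge c'\,t^{-\kappa(s)}|\log t|^{-1/2}.
\]
As $\rho\,\kappa(s)\ge1$ and $\rho\le2$, the function $\|u(t)\|_{C^s}^\rho$ is bounded below near $t=0$ by a positive multiple of $(t|\log t|)^{-1}$, which is not integrable.
\end{proof}

\begin{thebibliography}{99}

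\bibitem{Chae} D. Chae, Global regularity for the 2D Boussinesq equations with partial viscosity terms, \emph{Adv. Math.} 203 (2006), 497--513.

\bibitem{CMX} D. Chae, Q. Miao and L. Xue, Global regularity of nondiffusive temperature fronts for the two-dimensional viscous Boussinesq system, \emph{SIAM J. Math. Anal.} 54 (2022); arXiv:2110.06442.

\bibitem{CC} A. C\'ordoba and D. C\'ordoba, A maximum principle applied to quasi-geostrophic equations, \emph{Comm. Math. Phys.} 249 (2004), 511--528.

\bibitem{DZ} R. Danchin and X. Zhang, Global persistence of geometrical structures for the Boussinesq equation with no diffusion, \emph{Comm. Partial Differential Equations} 42 (2017), 68--99.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{GG} F. Gancedo and E. Garc\'ia-Ju\'arez, Global regularity for 2D Boussinesq temperature patches with no diffusion, \emph{Ann. PDE} 3 (2017), article 14.

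\bibitem{HKR} T. Hmidi, S. Keraani and F. Rousset, Global well-posedness for a Boussinesq--Navier--Stokes system with critical dissipation, \emph{J. Differential Equations} 249 (2010), 2147--2174.

\bibitem{Hor} L. H\"ormander, The boundary problems of physical geodesy, \emph{Arch. Rational Mech. Anal.} 62 (1976), 1--52.

\bibitem{HL} T. Y. Hou and C. Li, Global well-posedness of the viscous Boussinesq equations, \emph{Discrete Contin. Dyn. Syst.} 12 (2005), 1--12.

\bibitem{Kato} T. Kato, Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions, \emph{Math. Z.} 187 (1984), 471--480.

\bibitem{KX} C. Khor and X. Xu, Temperature patches for the subcritical Boussinesq--Navier--Stokes system with no diffusion, arXiv:2007.14578 (2020); published in \emph{J. Funct. Anal.} 283 (2022).

\bibitem{KW} I. Kukavica and W. Wang, Global Sobolev persistence for the fractional Boussinesq equations with zero diffusivity, arXiv:1910.11307 (2019).

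\bibitem{LLT} A. Larios, E. Lunasin and E. S. Titi, Global well-posedness for the 2D Boussinesq system with anisotropic viscosity and without heat diffusion, \emph{J. Differential Equations} 255 (2013), 2636--2654.

\bibitem{LXY} O. Lazar, L. Xue and J. Yang, Global regularity and infinite Prandtl number limit of temperature patches for the 2D Boussinesq system, arXiv:2405.02137 (2024).

\bibitem{LWXY} Q. Li, J. Wu, X. Xu and Z. Ye, Global regularity of the two-dimensional fractional Boussinesq equations with critical dissipation, arXiv:2611.08765 (2026).

\bibitem{MX} C. Miao and L. Xue, On the global well-posedness of a class of Boussinesq--Navier--Stokes systems, \emph{NoDEA Nonlinear Differential Equations Appl.} 18 (2011), 707--735.

\bibitem{MYZ} C. Miao, B. Yuan and B. Zhang, Well-posedness of the Cauchy problem for the fractional power dissipative equations, \emph{Nonlinear Anal.} 68 (2008), 461--484.

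\bibitem{MY} Q. Miao and J. Yang, Global regularity of temperature patches for the 3D non-diffusive Boussinesq system with large Prandtl number, arXiv:2607.13803 (2026).

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{WX} G. Wu and L. Xue, Global well-posedness for the 2D inviscid B\'enard system with fractional diffusivity and Yudovich's type data, \emph{J. Differential Equations} 253 (2012), 100--125.

\end{thebibliography}

\end{document}
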